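# Caloric curves of self-gravitating fermions in general relativity without a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the general relativistic fermionic King model, a self-confined Fermi gas, when its degeneracy parameter $\mu$ is large. Alberti and Chavanis found numerically that a gas in a box condenses into a fermion star before its final collapse when $N_{\rm OV}<N<3.73\,N_{\rm OV}$, where $N_{\rm OV}$ is the Oppenheimer-Volkoff limit. We show that, without the box, this window is unbounded and ends at $N_f\simeq0.48\,\mu^{2/7}N_{\rm OV}$. The first order transition and the condensed phase survive much further, up to particle numbers of order $(\mu/\ln\mu)^{2/5}$, with explicit prefactors. These laws follow from a classification of the stable equilibria. Each is either a classical King gas or a cold star inside a polytropic halo of index $5/2$, and we obtain a sharp stability criterion for the latter.

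## I. Introduction

Self-gravitating fermions at nonzero temperature have a gaseous phase and a condensed phase. Hertel and Thirring (1971) [2] found the canonical transition between them, and Chavanis (2002) [3] described the microcanonical one. Bilić and Viollier (1999) [4] and Roupas and Chavanis (2019) [5] extended the problem to general relativity.

Alberti and Chavanis (2018) [1] computed the relativistic phase diagram. Their central finding is a collapse in two steps. An isolated gas that loses energy first forms a fermion star with a halo, and this star later becomes unstable. They obtained the window $N_{\rm OV}<N<3.73\,N_{\rm OV}$ in a box of radius $R=600$. They identified the box as the main limitation of their results and proposed the fermionic King model [7] as its replacement.

Chavanis, Lemou and Méhats (2015) [9,10] computed the Newtonian caloric curves of that model. They argued that a fermion ball inside an isothermal halo is thermodynamically unstable. Argüelles, Díaz, Krut and Yunis (2021) [11] treated the relativistic model and found stable core-halo states with $N>N_{\rm OV}$. Later works studied the collapse of the core [12], identified polytropic $n=5/2$ halos [13], and bounded the fermion mass from the stability of particular galaxies [14,15]. These studies apply the turning point method to numerical sequences. To our knowledge, they give neither the extent of the two-step window nor a closed stability criterion.

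Here we derive both for large $\mu$. Separating a cold core from a dilute halo is an idea taken from the analytical box model of [3]. We prove that this separation holds, and that it accounts for all stable degenerate states.

Sections II and III set up the model and the stability problem. Section IV collects the known limits that we use. Section V classifies the stable states, and Sec. VI deduces the phase diagram. Section VII gives applications. The classification is proved in the Appendices.

## II. Basic equations of the fermionic King model

We use the units of [1]: $\hbar=c=G=1$, unit particle mass and two spin states. Let $f(r,p)$ be the occupation number, $u=\sqrt{1+p^2}$ and $d\omega=p^2dp/\pi^2$. The densities of particles, energy and entropy, and the pressure, are

$$n=\int f\,d\omega,\quad \epsilon=\int uf\,d\omega,\quad \sigma=\int s(f)\,d\omega,\quad P=\int\frac{p^2}{3u}f\,d\omega .$$

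The entropy is that of [10], up to a multiple of $N$:

$$s(f)=-\mu^{-1}(1+\mu f)\ln(1+\mu f)-(1-f)\ln(1-f).$$

With $m(r)=\int_0^r4\pi r^2\epsilon\,dr$, $\gamma=(1-2m/r)^{-1/2}$ and $dV=4\pi r^2\gamma\,dr$, we set

$$M=m(\infty),\quad N=\int n\,dV,\quad S=\int\sigma\,dV,\quad E=M-N .$$

The critical points of $S$ at fixed $M$ and $N$ are

$$f=F(x)=\frac{(e^x-1)_+}{e^x+\mu},\qquad x=b\,(1-ue^{-y(r)}),\tag{1}$$

where $b>0$ is a constant and

$$y'=-\frac{\gamma^2}{r^2}(m+4\pi r^3P),\qquad m'=4\pi r^2\epsilon,\qquad y(0)=y_0>0 .\tag{2}$$

Since $F$ vanishes linearly at $x=0$, the function $y$ vanishes at a finite radius $R$ [16]. We continue it by the vacuum equation. As $y'(R)<0$, the quantities $R$, $M$, $N$ and $S$ are continuous in $(b,y_0)$.

The local temperature is $T=e^y/b$, and $T_\infty=\sqrt{1-2M/R}/b$. We also define

$$L=\ln\mu,\qquad W=b(1-e^{-y}),\qquad\theta=W-L .$$

A subscript $0$ denotes a central value. As in [10,11], $\mu=e^{W_0-\theta_0}$ is fixed along a caloric curve. It measures the size of the system and takes the place of the box radius.

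Integration by parts gives $P_y=\epsilon+P$ and $\sigma+bn=be^{-y}(\epsilon+P)$. The density decreases outwards, so $m/r^3$ is nonincreasing.

All limits below are taken as $\mu\to\infty$. We write $X\sim Y$ if $X/Y\to1$, and $X\asymp Y$ if $X/Y$ stays between two positive constants. Such constants are denoted $c$ and $C$.

## III. Caloric curves and stability

We determine stability from the second variation under spherical perturbations. Put $\delta f=bF'(x)\varphi$, and let $\langle\cdot,\cdot\rangle$ be the scalar product for the measure $d\nu=bF'(x)\,d\omega\,dV$ on $\{x>0\}$. Then

$$v(r)\equiv\delta m=\int_{r'<r}(u/\gamma)\,\varphi\,d\nu .$$

Define

$$w=\gamma e^{-y},\qquad A=\frac{w\gamma^4}{r^2}(1+8\pi r^2P),\qquad D=\frac{4\pi r^2\epsilon_y}{w}.$$

We have $\delta\gamma=\gamma^3v/r$, $\delta^2\gamma=3\gamma^5v^2/r^2$ and $\delta(\sigma+bn)=be^{-y}\delta\epsilon$. The second variation of $S-M/T_\infty+bN$, divided by $b$, is therefore

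$$-\langle\varphi,\varphi\rangle+\int_0^R\Big[\frac{w\gamma^2}{r}(v^2)'+12\pi w\gamma^4(\epsilon+P)v^2\Big]dr .$$

Integrate by parts using $w'=4\pi r\gamma^2(\epsilon+P)w$. The boundary term equals $\int_R^\infty Av^2dr$, and the result is $-\mathcal Q$, with

$$\mathcal Q[\varphi]=\langle\varphi,\varphi\rangle-\int_0^\infty Av^2\,dr .\tag{3}$$

The constraints $\delta N=\delta M=0$ are equivalent to $\delta N=\delta S=0$. We have $\delta N=\langle\mathfrak n,\varphi\rangle$ and $\delta S=-b\langle\mathfrak s,\varphi\rangle$, where

$$\mathfrak n=1+\frac u\gamma\int_r^R\frac{n\gamma^2}{r}dV,\qquad \mathfrak s=\frac xb-\frac{u}{b\gamma}\int_r^R\frac{\sigma\gamma^2}{r}dV .\tag{4}$$

A state is *stable* if $\mathcal Q>0$ on $\{\mathfrak n,\mathfrak s\}^\perp$, and *unstable* if $\mathcal Q$ takes negative values there. The canonical ensemble keeps only the constraint $\mathfrak n$. Whenever we exclude stable states, we also exclude marginal ones.

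We need two properties of $\mathcal Q$. Related reductions appear in [17–19].

*(i) Sturm form.* The map $J\psi=(u/\gamma)\psi/\sqrt D$ is an isometry from $L^2(0,R)$ into $L^2(d\nu)$, and $J^*\varphi=v'/\sqrt D$. Hence

$$\mathcal Q\ge\int\big(v'^2/D-Av^2\big)dr,\tag{5}$$

with equality on the range of $J$. Linearizing (2) at fixed equation of state gives, for $U=w\,\delta y$,

$$U'=-Av,\qquad v'=DU .\tag{6}$$

*(ii) Continuity.* The last term of (3) is $\langle\varphi,K\varphi\rangle$, where $K=J\mathsf KJ^*$ and $\mathsf K$ has the kernel

$$\mathsf K(r,r')=\sqrt{D(r)D(r')}\int_{\max(r,r')}^\infty A\,dr''.$$

Let $\Pi$ be the projector on $\{\mathfrak n,\mathfrak s\}^\perp$. The state is stable if $\|K^{1/2}\Pi K^{1/2}\|<1$ and unstable if this norm exceeds $1$.

The norm is a continuous function of $\mathsf K$, of the images under $J^*$ of the normalized constraint vectors, and of their Gram matrix, provided this matrix stays invertible. When these data converge in norm, stability or instability of the limit holds for the sequence.

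## IV. Particular limits

The properties in Secs. IV A and IV B are classical. They were established with the help of numerical integration, and we take them as inputs.

### A. The completely degenerate limit

Label the cold stars by the logarithm $z>0$ of their central chemical potential, rest mass included. Let $M_C$, $N_C$, $R_C$ be their mass, particle number and radius, and set

$$\tau=1-\sqrt{1-2M_C/R_C},\qquad B=N_C-M_C .$$

Then $dM_C=(1-\tau)dN_C$, that is, $dB=\tau\,dN_C$. The following facts are known [6,20].

- For all $z$, $N_C\le N_{\rm OV}$.
- On $(0,z_{\rm OV})$ one has $dN_C/dz>0$, and this derivative vanishes at $z_{\rm OV}$. On $(0,z_{\rm OV}]$ one has $d\tau/dz>0$.
- The form (5) of the cold star, restricted to $v(R_C)=0$, is positive for $z<z_{\rm OV}$ and takes negative values for $z>z_{\rm OV}$.

The values in [1] give $N_{\rm OV}=0.39853$, $B_{\rm OV}=0.01427$ and $\tau_{\rm OV}=0.1219$. On $(0,\tau_{\rm OV}]$ we regard $N_C$ and $B$ as functions of $\tau$, and write $N_C'=dN_C/d\tau$.

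As $z\to0$ the star becomes an $n=3/2$ polytrope. Then $\tau\asymp z$, $R_C\asymp z^{-1/4}$, $N_C\propto\tau^{3/4}$, and $B\sim\frac37\tau N_C\simeq0.0950\,N_C^{7/3}$.

### B. The nonrelativistic classical limit

The Newtonian King model, $f=(e^x-1)_+/\mu$, has

$$-E=\Lambda(W_0)\Big(\frac{2\sqrt2}{\pi^2\mu}\Big)^{2/3}N^{7/3}.\tag{7}$$

It is stable for $W_0<k_c\simeq7.4$ and unstable for $W_0>k_c$. On $(0,k_c]$, $\Lambda$ increases from $0$ to $1.54$ [8–10]. The gas therefore collapses at

$$E_c=-\Gamma\mu^{-2/3}N^{7/3},\qquad\Gamma\simeq0.669 .\tag{8}$$

### C. The polytropic limit

For $W\to0$ and weak fields, $f=(b/\mu)(y-p^2/2)_+$, so that

$$m'=\kappa r^2y^{5/2},\qquad y'=-\frac m{r^2},\qquad\kappa=\frac{16\sqrt2}{15\pi}\frac b\mu .\tag{9}$$

The regular solution has Lane-Emden constants $\xi_*=5.355$ and $\omega_*=2.187$ [21]. It satisfies

$$H\equiv\frac{M^2}R=\frac{\kappa^2M^5}{\omega_*^3\xi_*},\qquad E=-\tfrac35H,\qquad S=-\tfrac25bH .\tag{10}$$

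Our control parameter is

$$\lambda=c_h\frac{N^5L^2}{\mu^2},\qquad c_h=\frac{512}{375\pi^2\omega_*^3\xi_*}\simeq2.47\times10^{-3}.\tag{11}$$

In terms of $\lambda$, Eq. (10) reads

$$-E=\lambda(b/L)^2,\qquad -S/L=\tfrac23|E|^{3/2}\lambda^{-1/2}.\tag{12}$$

**Lemma 1.** *Let $\mathcal Q_H$ be the Newtonian form (3) of a solution of (9), with or without a fixed central point mass. Then $\mathcal Q_H>0$ when $\langle1,\varphi\rangle=0$. Without a point mass, its minimum under this constraint, at given $\varsigma=\langle y-p^2/2,\varphi\rangle$, is $\varsigma^2/(2|E|)$.*

*Proof.* Here $A=1/r^2$ and $D=\frac52m'/y$. The function $V=rm'+m/3$ is positive, and $V'/D=\frac43y-m/r$. Hence $(V'/D)'+V/r^2=0$. For $v(0)=v(R)=0$, Picone's identity gives

$$\int\Big(\frac{v'^2}D-\frac{v^2}{r^2}\Big)dr\ \ge\ \int\frac{V^2}{D}\Big[\Big(\frac vV\Big)'\Big]^2dr,$$

first for compactly supported $v$ and then by density. Since $V(R)\neq0$, the right side vanishes only for $v=0$. This proves positivity.

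Now vary $b$ at fixed $M$. The tangent vector is $\varphi_*=(\delta b/b)(y-p^2/2)+\delta y$, and $\delta y-K\varphi_*$ is constant. Thus $\mathcal Q_H[\varphi_*,\varphi]=(\delta b/b)\varsigma$ whenever $\langle1,\varphi\rangle=0$, so $\varphi_*$ is the minimizer. By (10), it has $\varsigma=-\delta S/b=2|E|\,\delta b/b$. ∎

## V. The limit $\mu\to\infty$

Fix $0<\delta<1/2$. From now on we assume

$$N_{\rm OV}+\delta\le N=o(\mu^{1/2}).$$

Define the stability margin

$$\Delta=\tau^{-15/4}\big[\tau^4N_C'(\tau)-2\lambda\big].\tag{13}$$

**Theorem 1.**

*(i) Every sequence of stable equilibria splits into states of two kinds.*

- *Gaseous states have $W_0\le k_c+o(1)$ and converge, after rescaling, to classical King models. They obey (7) to leading order, and also (12) if $W_0\to0$.*
- *Condensed states have $\theta_0\asymp L$. They consist of a cold star with $\tau\in(0,\tau_{\rm OV}]$ and a halo obeying (9). They satisfy $\liminf\Delta\ge0$ and*

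$$T_\infty\sim\frac\tau L,\qquad -E\sim\mathcal E(\tau)\equiv B+\frac\lambda{\tau^2},\qquad-\frac SL\sim\Sigma(\tau)\equiv N_C+\frac{2\lambda}{3\tau^3}.\tag{14}$$

*(ii) Let $0<\tau_1<\tau_2\le\tau_{\rm OV}$, possibly depending on $\mu$, with $\lambda=O(\tau_1^{15/4})$. There is a connected family of equilibria with $N$ particles and this core-halo structure, on which $\tau$ covers $[\tau_1,\tau_2]$ and (14) holds. Its members with $\Delta\ge c>0$ are stable for large $\mu$.*

*(iii) For large $\mu$, a stable gaseous state exists at every energy with $0<-E\le(1-\delta)|E_c|$.*

*(iv) For large $\mu$, every state with $\theta_0>0$ is unstable in the canonical ensemble.*

Equation (14) is the condensed branch of the caloric curve in parametric form. Since $\mathcal E'=\tau\Sigma'=\tau^{3/4}\Delta$, its stable part is the part with negative specific heat.

The halo has energy $E_H=-\lambda/\tau^2$. The criterion $\Delta>0$ therefore reads

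$$\boxed{\ |E_H|<\tfrac12\,\tau^2\,\frac{dN_C}{d\tau}\ }\tag{15}$$

A core survives only if its halo is sufficiently weakly bound. The mass of the halo can be arbitrarily large.

## VI. The $(\mu,N)$ phase diagram

### A. Characteristic particle numbers

The function $h(X)=\frac23[(1+X)^{3/2}-1]/X$ increases from $1$ to $\infty$. Since $B=\int\tau\,dN_C<\tau N_C$, the equation $h(X)=\tau N_C/B$ has a unique root $X(\tau)>0$. Define two constants of the cold sequence:

$$\lambda_t=\max_{\tau\le\tau_{\rm OV}}\frac{B\tau^2}{X(\tau)},\qquad\lambda_*=\max_{\tau\le\tau_{\rm OV}}\tfrac12\tau^4N_C' .$$

Using the names of the corresponding thresholds in [1], set

$$N_f=\Big(\frac{B_{\rm OV}}\Gamma\Big)^{3/7}\mu^{2/7}\simeq0.48\,\mu^{2/7}N_{\rm OV},\tag{16}$$

$$N_f'=\Big(\frac{\lambda_t}{c_h}\Big)^{1/5}\Big(\frac\mu{\ln\mu}\Big)^{2/5},\qquad N_*'=\Big(\frac{\lambda_*}{c_h}\Big)^{1/5}\Big(\frac\mu{\ln\mu}\Big)^{2/5}.\tag{17}$$

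**Theorem 2.** *One has $\lambda_t<\lambda_*$, and the following statements hold for large $\mu$.*

*(a) If $N\le(1-\delta)N_f$, stable condensed states exist at all energies with $\delta|E_c|\le-E\le(1-\delta)B_{\rm OV}$, in particular at $E_c$. No stable state has $-E\ge(1+\delta)B_{\rm OV}$.*

*(b) If $N\ge(1+\delta)N_f$, no stable condensed state has $-E\ge(1-\delta)|E_c|$, and no stable state of any kind has $-E\ge(1+\delta)|E_c|$.*

*(c) If $N\le(1-\delta)N_f'$, some stable condensed state has more entropy than the stable gas of the same energy. If $N\ge(1+\delta)N_f'$, none has.*

*(d) Stable condensed states exist if $N\le(1-\delta)N_*'$, and do not exist if $N\ge(1+\delta)N_*'$.*

### B. The cases $N<N_f$ and $N>N_f$

Equations (8) and (11) give, for every $N$,

$$\lambda/|E_c|^{15/7}\asymp L^2\mu^{-4/7}\to0 .\tag{18}$$

A stable condensed state has $\lambda\le C\tau^{15/4}$. Hence $\lambda/\tau^2\le C\lambda^{7/15}=o(|E_c|)$, and

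$$-E\le B_{\rm OV}(1+o(1))+o(|E_c|).$$

A stable gaseous state has $-E\le(1+o(1))|E_c|$. Since $|E_c|/B_{\rm OV}=(N/N_f)^{7/3}$, these two bounds prove (b) and the last statement of (a).

For the rest of (a), choose $B(\tau_1)=\delta|E_c|/2$ and $B(\tau_2)=(1-\delta/2)B_{\rm OV}$. By (18), $\lambda=o(\tau_1^{15/4})$. Theorem 1(ii) gives a connected family with $\Delta\ge c$ and $-E\sim B$. The energy takes all intermediate values on it.

### C. The cases $N<N_*'$ and $N>N_*'$

We have $\lambda/\lambda_*=(N/N_*')^5$. If this ratio exceeds $1$ by a fixed amount, then $\Delta\le-c$ for all $\tau$. If it is below $1$ by a fixed amount, then $\Delta\ge c$ near the maximizer of $\tau^4N_C'$. Theorem 1 gives (d).

### D. The cases $N<N_f'$ and $N>N_f'$

Consider a condensed state with $-E=o(|E_c|)$. The stable gas of the same energy has $W_0\to0$ by (7). By (12), its entropy is asymptotic to $-L\Sigma_g$, where $\Sigma_g=\frac23\mathcal E^{3/2}\lambda^{-1/2}$. Direct calculation gives

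$$\Sigma_g-\Sigma=\frac B\tau\Big[h\Big(\frac{B\tau^2}\lambda\Big)-\frac{\tau N_C}B\Big],\qquad(\Sigma_g-\Sigma)'=\Big[\sqrt{1+\frac{B\tau^2}\lambda}-1\Big]\Sigma' .\tag{19}$$

The condensed state has the larger entropy when $\Sigma_g>\Sigma$. Passing to a subsequence, we distinguish three cases.

*If $\lambda\ge(1+\delta)^5\lambda_t$,* stable condensed states have $\tau\ge c$ and bounded energy, while $|E_c|\to\infty$. The first identity gives $\Sigma_g-\Sigma\le-c$.

*If $\lambda$ tends to a limit in $(0,\lambda_t)$,* the limiting function $\Sigma_g-\Sigma$ is negative for small $\tau$ and positive somewhere. It is therefore positive with positive derivative at some $\tau$. The second identity gives $\Delta>0$ there, and Theorem 1(ii) supplies the stable state.

*If $\lambda\to0$,* take $\tau^{15/4}=C_1\lambda$ with $C_1$ large. Then $\Delta\ge c$, and $h(B\tau^2/\lambda)$ exceeds $\lim\tau N_C/B=7/3$ by a fixed amount. The energy is of order $\lambda^{7/15}=o(|E_c|)$, so the comparison applies.

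This proves (c). At $\lambda=\lambda_t$, the function $\Sigma_g-\Sigma$ rises from negative values to zero. Hence $\Sigma'>0$ somewhere, and $\lambda_t<\lambda_*$. ∎

### E. Summary

Only the gas is stable when $-E\ll\lambda^{7/15}$. Statement (c) therefore says that the stable state of largest entropy changes phase as $E$ decreases, which is a first order transition.

| Range of $N$ | Stable condensed phase | First order transition | Stable state available at $E_c$ |
|---|---|---|---|
| $N_{\rm OV}<N<N_f$ | yes | yes | fermion star with a halo |
| $N_f<N<N_f'$ | yes | yes | none |
| $N_f'<N<N_*'$ | yes, metastable | no | none |
| $N>N_*'$ | no | no | none |

At $\tau_{\rm OV}$ we have $\tau N_C/B\simeq3.40$ and $X\simeq23.4$. Hence $\lambda_t\ge9\times10^{-6}$ and

$$N_*'>N_f'\ge0.81\,(\mu/\ln\mu)^{2/5}N_{\rm OV}.$$

The exact values of $\lambda_t$ and $\lambda_*$ require a table of the cold sequence, and we have not evaluated them.

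*Remark:* In the box studied in [1], the three thresholds are close: $1.49$, $1.62$ and $1.90$. In the King model, $N_f'/N_f\to\infty$.

## VII. Astrophysical applications

*Mass of the core.* For $N\ll N_f$, the core formed at $E_c$ is Newtonian and has $B\sim|E_c|$. It contains a fraction $N_C/N\simeq2.3\,\mu^{-2/7}$ of the particles. This replaces the fraction of about $1/4$ found in the box, and explains the width of the window.

*Shape of the halo.* By Theorem 1, the halo of a stable core is polytropic. A core inside an isothermal halo, or inside a King halo of any fixed concentration, is unstable for large $\mu$. The instability argued in [10] and the stable states found in [11] are thus compatible.

*Lower bound on the fermion mass.* For a Newtonian core, (15) becomes $|E_H|<\frac78B$. When the halo dominates the mass, this is

$$\frac{M_C^2}{R_C}>\frac85\frac{M^2}R,\qquad\text{or}\qquad m_f^{8/3}M_C^{7/3}>7.2\,\frac{\hbar^2M^2}{GR},\tag{20}$$

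where $m_f$ is the fermion mass and units have been restored. The parameter $\mu$ has dropped out.

For a given halo, the smallest allowed $m_f$ scales as $M_C^{-7/8}$. For M31, Ref. [15] finds numerically $12$ and $25$ keV for central masses of $2.3\times10^8$ and $1.1\times10^8\,M_\odot$. The ratio of these bounds is $2.1$, and (20) predicts $1.9$.

## VIII. Conclusion

Without the box, the two-step collapse is not confined to a few times the Oppenheimer-Volkoff limit. It extends to $0.48\,\mu^{2/7}N_{\rm OV}$, and the condensed phase extends to order $(\mu/\ln\mu)^{2/5}$. Each threshold is asymptotically sharp, because Theorem 1 covers all stable equilibria in the range considered.

The results are asymptotic, and we give no rate of convergence. They rely on the classical properties listed in Secs. IV A and IV B. As in [1], we show that stable equilibria cease to exist, but not that the subsequent dynamics produces a black hole.

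## Appendix A: Reduction to two cases

Take a sequence of equilibria. We pass to subsequences freely, so that the quantities considered have limits, possibly infinite. An estimate proved along every sequence is uniform. There are five cases.

1. Either $W_0$ is bounded and $y_0\to\infty$, or $W_0\to\infty$ and $\max(T_0,\theta_0T_0)\to\infty$.
2. $W_0\to\infty$, with $T_0$ and $\theta_0$ bounded above.
3. $W_0$ is bounded and $y_0$ has a finite positive limit.
4. $W_0$ is bounded and $y_0\to0$.
5. $\theta_0\to\infty$ and $\theta_0T_0$ is bounded.

Suppose that, after rescaling, $A$ and $D$ converge locally uniformly to coefficients for which (6) oscillates at infinity. Sturm's theorem then gives two functions $v$ with disjoint compact supports and $\mathcal Q<0$. Both have $\delta M=0$, and a combination has $\delta N=0$. The states are therefore unstable in both ensembles for large $\mu$.

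**Case 1.** The central particles are ultrarelativistic. On bounded intervals of $y-y_0$, we have $\epsilon/\epsilon_0\to e^{4(y-y_0)}$, $P/\epsilon\to1/3$ and $\epsilon_y/\epsilon\to4$.

The limit is the radiation sphere, for which $8\pi r^2\epsilon$ and $2m/r$ tend to $3/7$ at infinity [17,22]. There $r^2A/w\to7/2$, $wD\to6/7$ and $rw'/w\to1/2$. The exponents of $U$ are $(-1\pm i\sqrt{47})/4$, so the state is unstable.

**Case 2.** Rescale by the central Jeans length $(4\pi\epsilon_y)^{-1/2}$. The limit is an untruncated isothermal sphere, Fermi-Dirac or Boltzmann, relativistic or Newtonian. We show that all of these oscillate.

In such a sphere $y\to-\infty$, since otherwise $m\ge cr^3$, which is incompatible with (2). Far out the gas is Boltzmannian and nonrelativistic, and $d\ln(P/\epsilon)/d\ln P\to0$. Put

$$t=\ln r,\qquad g=\frac{m\epsilon}{rP},\qquad a=\frac{4\pi r^2\epsilon^2}P .$$

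Then $a\le3g$ and $-(\ln P)_t\ge g$. If $g>5$ for all large $r$, the mass would be finite and $y$ would converge. Hence $g\le5$ at arbitrarily large radii.

While $g$ is bounded the field is weak, and

$$g_t=a-g+o(1),\qquad(\ln a)_t=2-g+o(1).$$

As long as $a\le1$, $g$ cannot rise above $5$. It eventually drops below $3/2$, after which $a$ grows exponentially. So there are arbitrarily distant points with $g\le5$ and $1\le a\le15$.

Translates of the solution from these points converge to an orbit of the system without error terms. On this orbit, $a-2\ln a+(g-2)^2/2$ has derivative $-(g-2)^2$, so $(g,a)\to(2,2)$. Consequently, on arbitrarily long intervals, (6) is arbitrarily close to $U_{tt}+U_t+2U=0$. This equation oscillates, and the state is unstable.

**Case 3.** Here $b$ is bounded, and $n\asymp\epsilon\asymp b/\mu$ for $y_0/2\le y\le y_0$. By (2), this range extends to a radius of order $(\mu/b)^{1/2}$. Thus $N\ge c\mu^{1/2}$, which is excluded.

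**Case 4.** After rescaling, the solution converges to a Newtonian King model, or to the polytrope if $W_0\to0$. The data of Sec. III(ii) converge by dominated convergence. By Sec. IV B and Lemma 1, the states are stable if $\lim W_0<k_c$ and unstable if $\lim W_0>k_c$. These are the gaseous states.

Case 5 is treated in Appendices B and C.

## Appendix B: Structure of the core-halo states

### 1. The core

Define $e^{-y_F}=1-L/b$, $z=y_0-y_F$ and $T_F=e^{y_F}/b$. Then $e^z=1+\theta_0T_0$ is bounded, and $T_F\asymp z/\theta_0$. Moreover, for $x>0$,

$$x-L=\frac{1-ue^{y_F-y}}{T_F},\qquad F'(x)=\frac{(1+\mu^{-1})\,e^{x-L}}{(1+e^{x-L})^2}.$$

Measure $r$, $m$, $y-y_F$ and $p$ in the *core units* $z^{-1/4}$, $z^{3/4}$, $z$ and $z^{1/2}$. In these units the limit $z\to0$ is regular.

Since $T_F/z\to0$, the weight $F'$ concentrates on the Fermi surface. The functions $n$, $\epsilon$, $\epsilon_y$, $P$ and $(\epsilon-n)/z$ converge locally uniformly to their cold values. The solution therefore approaches the cold star $z$, with its vacuum exterior, on bounded intervals. Also

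$$\sigma+Ln=\int d\omega\int_0^x(L-x')F'(x')\,dx'=O(z^{3/2}).$$

Set $r_1=\theta_0^2R_C$. We call $r<r_1$ the core and $r>r_1$ the halo.

For $r\ge2R_C$ we have $y_F-y\ge cz$, hence $L-W\ge c\theta_0$. Since $F$ and $F'$ are at most $2e^{x-L}$, all densities there, and $\epsilon_y$, are $O(e^{-c\theta_0})$ in core units. The layer $2R_C<r<r_1$ thus contributes nothing in the limit. The mass, particle number, energy and entropy inside $r_1$ are, respectively,

$$M_C(1+o(1)),\quad N_C(1+o(1)),\quad-B+o(z^{7/4}),\quad-LN_C(1+o(1)).\tag{B1}$$

Because $y-\ln\gamma$ is constant in vacuum,

$$y(r_1)=y_F+\ln(1-\tau)+o(z).\tag{B2}$$

Let $W_1=W(r_1)$. As $N\ge N_{\rm OV}+\delta$, the halo contains at least $\delta-o(1)$ particles, so $W_1>0$.

If $W_1$ is bounded, then $y(r_1)=O(1/b)=o(z)$, and (B2) gives

$$L/b\sim\tau,\qquad\theta_0\asymp L .\tag{B3}$$

### 2. The case $\lim W_1>0$

The Jeans length $r_J$ at $r_1$ satisfies $r_J/r_1\to\infty$, by the exponential bound above. Beyond $r_1$, the attraction of the core changes $W$ by at most $CM_C/(r_1T_F)=O(1/\theta_0)$. In the variable $r/r_J$, the integral form of (2) therefore converges to the Newtonian equation with a regular centre.

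If $W_1\to\infty$, the limit is the isothermal sphere. The state is unstable by Appendix A.

If $W_1$ has a finite positive limit, the halo converges to a classical King model. Then $y\le CM/R$, $R\asymp\mu^{1/2}b^{1/4}$, and

$$N\asymp\mu^{1/2}(\tau/L)^{3/4},\qquad H/z^{7/4}\asymp\mu^{1/2}L^{-7/4}\to\infty .\tag{B4}$$

### 3. The case $W_1\to0$

The halo is uniformly Newtonian. Indeed, the monotonicity of $m/r^3$ gives $m/r\le\frac83y(r/2)$ for $r\ge2r_1$. It also gives $m/r\le4m(r_1)/r_1$ on $[r_1,2r_1]$, and $r^3P\le Cym$.

Put $\xi=r/R$, $\psi=Ry/M$, $\hat m=m/M$ and $j=\kappa M^{3/2}R^{1/2}$. Up to uniform factors $1+o(1)$,

$$\psi'=-\hat m/\xi^2,\qquad\hat m'=j\xi^2\psi^{5/2},\qquad\psi(1)=0,\quad\hat m(1)=1 .$$

These equations hold on $[\xi_1,1]$, where $\xi_1=r_1/R$. Let $q=\hat m(\xi_1)$.

The halo mass is bounded below, while $M_C$ is bounded and $r_1^3\epsilon(r_1)\to0$. Therefore $\limsup q<1$ and $\xi_1\to0$.

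On $[\frac12,1]$ we have $\hat m\ge1/8$, so $\psi\ge c(1-\xi)$. Integrating $\hat m'$ gives $j\le C$. Conversely, $\psi\le2/\xi$ gives $\hat m\le q+Cj\xi^{1/2}$, so $j\ge c$.

Inserting the last bound on $\hat m$ gives $\psi\le C(q/\xi+\xi^{-1/2})$. One more iteration gives

$$\hat m\le C(q+\xi^{7/4}),\qquad\psi\le C(1+q/\xi).\tag{B5}$$

The halo thus converges to a solution of (9) whose point mass is a fraction $\lim q$ of the total. It is the regular solution when $q\to0$.

The kinetic and potential energies of the halo, and its entropy divided by $b$, have integrands bounded by $CH\xi^2(1+q/\xi)^{7/2}$. Dominated convergence applies on $\xi>q$. By (B3), the region $\xi<q$ contributes at most

$$CHq^{7/2}\xi_1^{-1/2}\le C\kappa M_C^{7/2}r_1^{-1/2}=O(z^{7/4}/\mu),\tag{B6}$$

which is negligible compared with the core.

If $q\to0$, then $M\sim N$, and (10) and (B3) give $\frac35H\sim\lambda/\tau^2$. If $\lim q>0$, then $N$ is bounded and $z\ge c$, while $H\to0$ and $\lambda\to0$. In both cases, adding (B1) yields (14) whenever $\lim z\le z_{\rm OV}$.

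## Appendix C: Stability of the core-halo states

Assume that $W_1$ is bounded. Split $L^2(0,R)$ into core and halo, and dilate these parts by $z^{-1/4}$ and $R$ respectively.

### 1. The operator

Everywhere $A\le C/r^2$, so $\mathsf K\le C\sqrt{D(r)D(r')}/\max(r,r')$. In core units, $D\le Cr^2$ for $r\le2R_C$, and $D$ is exponentially small from there to $r_1$. In the halo, $D\le C\xi^{1/2}$.

By dominated convergence, the diagonal blocks of $\mathsf K$ converge in Hilbert-Schmidt norm to those of the cold star and of the Newtonian halo. The squared norm of the off-diagonal block is at most

$$C\int_0^{r_1}D\,dr\int_{r_1}^R\frac D{r^2}\,dr\le C\frac{R_C}{r_1}\to0 .$$

The limiting form is therefore the sum $\mathcal Q_C+\mathcal Q_H$ of a core form and a halo form.

### 2. The constraints

In the halo, the first integral in (4) is $O(M/R+y)=o(1)$, and $|\sigma|\le Cbyn$. Thus $\mathfrak n\to1$ and $\mathfrak s=y-p^2/2+o(y)$.

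In the core, $d\nu$ concentrates at $x=L+O(1)$. There $\mathfrak n$ tends to the vector representing $\delta N_C=v(R_C)/(1-\tau)$, and $\mathfrak s\sim\tau\mathfrak n$. The squared norms have the following orders.

| | core | halo |
|---|---|---|
| $\mathfrak n$ | $R_C$ | $R$ |
| $\mathfrak s$ | $z^{7/4}$ | $H$, up to $o(z^{7/4})$ |

The last entry is the integral estimated in (B6). When $\lim q>0$, it is negligible altogether.

Since $R\gg R_C$, the normalized vector $\mathfrak n$ converges to a vector supported in the halo. The limiting constraints are

$$\langle1,\varphi_H\rangle=0,\qquad\tau\,\delta N_C+\langle y-p^2/2,\varphi_H\rangle=0 .\tag{C1}$$

The halo term of the second constraint drops out if $H/z^{7/4}\to0$. The core term drops out if $H/z^{7/4}\to\infty$. In every case the two constraints are linearly independent, so Sec. III(ii) applies.

### 3. The core form

Differentiating the cold star with respect to $z$ gives a solution $(U,v_*)$ of (6). Since $w=1$ outside the star,

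$$U(\infty)=-\frac{1}{1-\tau}\frac{d\tau}{dz},\qquad v_*(\infty)=(1-\tau)\frac{dN_C}{dz}.$$

By (6), $\mathcal Q_C[v_*,v]=U(\infty)v(\infty)$ for every $v$.

For $z<z_{\rm OV}$, the form is positive on $v(\infty)=0$. Multiples of $v_*$ are then the minimizers at given $\delta N_C$, and

$$\min\mathcal Q_C=-\delta N_C^2/N_C' .\tag{C2}$$

For $z=z_{\rm OV}$, we have $v_*(\infty)=0$ and $U(\infty)\ne0$. Adding multiples of $v_*$ makes $\mathcal Q_C$ unbounded below at any $\delta N_C\neq0$.

For $z>z_{\rm OV}$, the form has negative directions with $\delta N_C=0$.

In particular, $\mathcal Q_C$ always has a negative direction.

### 4. The criterion

If $H/z^{7/4}\to\infty$, the core is unconstrained and the state is unstable. By (B4), this covers all King halos.

The core is also unconstrained in the canonical ensemble. Since $\theta_0>0$ occurs only in cases 1, 2 and 5, this proves Theorem 1(iv).

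There remain polytropic halos with $H/z^{7/4}$ bounded. They are unstable if $\lim z>z_{\rm OV}$. Otherwise there are two possibilities.

If $H/z^{7/4}\to0$, the constraints separate. By Lemma 1 and Sec. IV A, the state is stable when $\lim z<z_{\rm OV}$, and then $\lim\Delta>0$. When $\lim z=z_{\rm OV}$, we have $\Delta\to0$.

If $H/z^{7/4}$ has a positive limit, then $q\to0$. At $z_{\rm OV}$ the state is unstable and $\lim\Delta<0$. Below $z_{\rm OV}$, Lemma 1, (C1) and (C2) give the minimum at fixed $\delta N_C$:

$$\min\mathcal Q=\delta N_C^2\Big[\frac{\tau^2}{2|E_H|}-\frac1{N_C'}\Big],\qquad|E_H|=\frac\lambda{\tau^2}.$$

The bracket has the sign of $\Delta$, and the form is positive when $\delta N_C=0$.

This proves Theorem 1(i) and the stability statement in (ii).

## Appendix D: Existence at prescribed particle number

We use a standard fact of plane topology. If a continuous function on a rectangle is below a given level on the bottom side and above it on the top side, its level set contains a connected set joining the two other sides. Let $\mathcal N$ denote the particle number of an equilibrium.

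*Condensed states.* Let $z$ range over the interval corresponding to $[\tau_1,\tau_2]$. Put $y_F=-\zeta\ln(1-\tau)$, with $\frac12\le\zeta\le2$. Then $\theta_0\asymp L$, and (B1) and (B2) hold uniformly. Consider $\Phi=\max(\mathcal N/N,W_1)$.

At $\zeta=\frac12$, (B2) gives $W_1<0$, so $\mathcal N=N_C+o(1)$ and $\Phi<1$. At $\zeta=2$, it gives $W_1\ge cL$, so $\Phi>1$. Hence $\Phi=1$ on a connected set covering $[\tau_1,\tau_2]$.

On this set $W_1\le1$, and

$$\mathcal N\le N\le C(\mu/L)^{2/5}\tau_1^{3/4}.$$

By (B4), $W_1$ cannot have a positive limit. Therefore $\mathcal N=N$ and $W_1\to0$, and Appendix B 3 applies. This completes the proof of Theorem 1(ii).

*Gaseous states.* In case 4, $\mathcal N\asymp\mu^{1/2}y_0^{3/4}W_0^{-1/2}$. Let $W_0$ range over an interval $[k_1,k_2]$, with $k_1>0$ and $k_2\le k_c-c$. Choose it so that the energies (7) at its ends bracket the prescribed energy by fixed factors.

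Since $N=o(\mu^{1/2})$, we can choose $y_+\to0$ such that $\mathcal N>N$ at $y_0=y_+$. We have $\mathcal N<N$ for small enough $y_0$. Thus $\mathcal N=N$ on a connected set covering $[k_1,k_2]$. Its members are stable by Appendix A, and the prescribed energy is attained on it. This proves Theorem 1(iii). ∎

## References

[1] G. Alberti and P.-H. Chavanis, arXiv:1808.01007.

[2] P. Hertel and W. Thirring, in *Quanten und Felder* (Vieweg, 1971).

[3] P.-H. Chavanis, Phys. Rev. E **65**, 056123 (2002).

[4] N. Bilić and R. D. Viollier, Eur. Phys. J. C **11**, 173 (1999).

[5] Z. Roupas and P.-H. Chavanis, arXiv:1809.07169.

[6] J. R. Oppenheimer and G. M. Volkoff, Phys. Rev. **55**, 374 (1939).

[7] R. Ruffini and L. Stella, Astron. Astrophys. **119**, 35 (1983).

[8] J. Katz, Mon. Not. R. Astron. Soc. **190**, 497 (1980).

[9] P.-H. Chavanis, M. Lemou and F. Méhats, Phys. Rev. D **91**, 063531 (2015).

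[10] P.-H. Chavanis, M. Lemou and F. Méhats, arXiv:1409.7840.

[11] C. R. Argüelles, M. I. Díaz, A. Krut and R. Yunis, arXiv:2012.11709.

[12] C. R. Argüelles *et al.*, arXiv:2305.02430.

[13] A. Krut *et al.*, arXiv:2302.02020.

[14] A. Krut *et al.*, arXiv:2503.10870.

[15] A. Yasmin, I. Hussain and M. Jamil, arXiv:2611.24991.

[16] T. Ramming and G. Rein, SIAM J. Math. Anal. **45**, 900 (2013).

[17] R. D. Sorkin, R. M. Wald and Z. J. Zhang, Gen. Relativ. Gravit. **13**, 1127 (1981).

[18] M. Hadžić, Z. Lin and G. Rein, arXiv:1810.00809; M. Hadžić and Z. Lin, arXiv:2006.09749.

[19] S. Günther, G. Rein and C. Straub, arXiv:2204.10620.

[20] B. K. Harrison, K. S. Thorne, M. Wakano and J. A. Wheeler, *Gravitation Theory and Gravitational Collapse* (University of Chicago Press, 1965).

[21] S. Chandrasekhar, *An Introduction to the Study of Stellar Structure* (University of Chicago Press, 1939).

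[22] T. Makino, Funkcial. Ekvac. **43**, 471 (2000).
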